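\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\drar}{\dashrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
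\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Fano type and log symplectic pairs]{Deformation invariance of Fano type for log symplectic pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in a log smooth family of log symplectic pairs with maximal boundary, either every fiber is of Fano type or none is. In the first case, all the anti-plurigenera are constant. This answers a question of Choi, Li and Zhou for such pairs in every dimension. As an application, the Fano type property of compactified symplectic cluster varieties does not depend on their parameters. An example shows that the symplectic form cannot be replaced by a volume form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A normal projective variety $X$ is of Fano type if it carries a boundary $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. The behavior of this property in families is poorly understood, because $\Delta$ need not deform with $X$. The case in which it does deform was studied by de Fernex and Hacon~\cite{dFH11}. For the general case, Choi, Li and Zhou asked the following~\cite[Question 1.1]{CLZ}. It is the geometric analogue of the conjecture of Schwede and Smith on varieties of globally $F$-regular type~\cite{SS10}.

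\begin{question}\label{question}
Let $\cX\to T$ be a projective family whose fibers over a Zariski dense set of points are of Fano type. Is $\cX$ of Fano type over a non-empty open subset of $T$?
\end{question}

Using Birkar's boundedness of complements~\cite{Bir19}, Choi, Li and Zhou proved that the generic fiber has a log canonical complement. They answered the question affirmatively when the given fibers are klt weak Fano, when they are very general, and when they have klt complements of bounded index~\cite[Theorem 1.2]{CLZ}. Kim treated families of surfaces, and families in which the given fibers have constant anticanonical volume~\cite{Kim}. On the other hand, Lee and Nagaoka showed that the corresponding statement for Mori dream spaces is false, already for rational surfaces with an anticanonical cycle~\cite{LN}.

We consider a higher-dimensional generalization of these surfaces. A projective simple normal crossing pair $(X,D)$ is \emph{log symplectic} if there is a nowhere degenerate form $\sigma\in H^0(X,\Omega_X^2(\log D))$. It has \emph{maximal boundary} if $D$ has a zero-dimensional stratum. For these pairs a single fiber suffices, with no assumption on volumes, on complements, or on the position of the fiber.

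\begin{theorem}\label{main}
Let $(\cX,\cD)\to T$ be a log smooth family of log symplectic pairs with maximal boundary, over a smooth connected variety. If one closed fiber $\cX_s$ is of Fano type, then all closed fibers are of Fano type.
\end{theorem}

The second theorem is an anticanonical counterpart of the invariance of plurigenera. The divisors in its statement are not assumed to be nef.

\begin{theorem}\label{sections}
In the setting of Theorem~\ref{main}, assume that one fiber is of Fano type. Then $h^0(\cX_s,\Phi|_{\cX_s})$ is independent of $s\in T$ for every integral divisor $\Phi$ supported on $\cD$. In particular, $h^0(\cX_s,-mK_{\cX_s})$ is independent of $s$ for every $m\geq 0$.
\end{theorem}

For surfaces, Theorem~\ref{main} follows from the fact that the positivity of an anticanonical cycle is determined by its intersection matrix (see, e.g.,~\cite[Section 6]{GHK15a}). In dimension three, there are log smooth families of log Calabi--Yau pairs with maximal boundary in which exactly one fiber is of Fano type (Example~\ref{example}). Hence the symplectic hypothesis cannot be dropped.

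The first application answers Question~\ref{question} for log symplectic pairs with maximal boundary. We do not settle the question for arbitrary families.

\begin{corollary}\label{generic}
Let $(\cX,\cD)\to T$ be a log smooth family, and assume that some fiber is log symplectic with maximal boundary. Then Question~\ref{question} has a positive answer for $\cX\to T$.
\end{corollary}

The second application concerns the blow-ups $X_a$ of a toric variety defined in Section~\ref{applications}. They depend on a parameter $a\in(\cc^*)^r$, and varieties of this form compactify the symplectic fibers of cluster Poisson varieties~\cite{GHK15b}. The statement includes the special parameters at which new divisors appear on $X_a$.

\begin{corollary}\label{cluster}
If $X_a$ is of Fano type for one $a\in(\cc^*)^r$, then it is of Fano type for every $a$, and $h^0(X_a,-mK_{X_a})$ does not depend on $a$.
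\end{corollary}

The proofs adapt an idea from the theory of Poisson deformations. In the work of Kaledin~\cite{Kal} and Namikawa~\cite{Nam08,Nam15}, a line bundle on a symplectic variety determines a twistor deformation. This deformation is locally trivial over the target of a contraction when the line bundle is pulled back from that target. In the logarithmic setting, the Chern classes of the boundary components vanish in $H^1(\Omega^1_X(\log D))$. Thus, for an extremal ray on which a boundary component has non-zero degree, every line bundle behaves like a pull-back. This allows us to carry each step of an anticanonical minimal model program between a fiber and the total space, in both directions.

\section{Preliminary results}

We work over $\cc$ and follow~\cite{KM98} for singularities of pairs.

\subsection{Families and contractions}
A \emph{log smooth family} $f\colon(\cX,\cD)\to T$ consists of a smooth projective morphism with connected fibers onto a smooth connected variety, and a reduced simple normal crossing divisor $\cD$ whose strata are smooth over $T$. The logarithmic Hodge--de Rham spectral sequence of each fiber degenerates~\cite[Corollaire 3.2.13]{Del71}, and the Betti numbers of $\cX_s\setminus\cD_s$ are constant. By semicontinuity, the sheaves $R^qf_*\Omega^p_{\cX/T}(\log\cD)$ are therefore locally free and commute with base change. In particular, being log symplectic is an open condition on the fibers.

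A log symplectic pair $(X,D)$ satisfies $K_X+D\sim 0$. If its boundary is maximal, then $X$ and the components $D_i$ of $D$ are rationally connected~\cite[Proposition 19]{KX16}. Consequently,
\begin{equation}\label{vanishing}
H^1(X,\oo_X)=H^2(X,\oo_X)=0\qquad\text{and}\qquad H^1(D_i,\oo_{D_i})=0\ \text{ for all } i.
\end{equation}
Maximality of the boundary is used only through~\eqref{vanishing}.

A \emph{contraction} is a projective morphism $g$ of normal varieties with $g_*\oo=\oo$. A \emph{birational contraction} is a birational map whose inverse contracts no divisor.

\subsection{Varieties of Fano type}
Let $Y\to S$ be a contraction onto an affine variety, with $Y$ $\qq$-factorial. Then $Y$ is of Fano type over $S$ if and only if $-K_Y$ is big over $S$ and there is a klt pair $(Y,B)$ with $K_Y+B\sim_{\qq,S}0$. In that case, we use the following standard facts.
\begin{itemize}
\item Every divisor has a terminating minimal model program (MMP) over $S$, and all its models are $\qq$-factorial and of Fano type over $S$~\cite[Corollary 1.3.2]{BCHM}.
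\item A divisor of degree zero on an extremal ray is $\qq$-linearly equivalent to a pull-back under the contraction of that ray.
\item A relatively nef integral Weil divisor is relatively semiample, and its higher direct images vanish.
\end{itemize}
For a smooth projective variety over a field of characteristic zero, the above criterion can be tested with a general member of $|-mK_Y|$. Hence it is unaffected by field extensions, and it spreads out from a generic fiber.

\begin{lemma}\label{semiample}
Let $\cY\to T$ be a contraction onto a smooth curve, whose scheme-theoretic fiber $Y$ over $0\in T$ is a $\qq$-factorial variety of Fano type. Let $L$ be a $\qq$-Cartier divisor on $\cY$ with $L|_Y$ nef. After shrinking $T$ around $0$, the divisor $L$ is semiample over $T$, and the fiber over $0$ of the associated contraction is the contraction defined by $L|_Y$.
\end{lemma}

\begin{proof}
Choose $r>0$ such that $rL$ is Cartier and $rL|_Y$ is free. We have $H^1(Y,mrL|_Y)=0$ for all $m\geq0$. Thus the direct image of $\oo_\cY(mrL)$ has fiber $H^0(Y,mrL|_Y)$ at $0$. Both claims follow.
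\end{proof}

The next statement is a special case of~\cite[Lemma 5.1]{FM20}.

\begin{lemma}\label{overcurve}
Let $(\cX,\cD)\to T$ be a log smooth family over an affine curve, with $K_\cX+\cD\sim0$. If the generic fiber is of Fano type, then $\cX$ is of Fano type over $T$.
\end{lemma}

\begin{proof}
Since $T$ is affine, there is an effective $B\sim_\qq-K_\cX$ such that $(\cX,B)$ is klt over the generic point. Every log canonical place of $(\cX,\cD)$ dominates $T$. Computing on a log resolution of $\cD+B$, we see that $(\cX,(1-\epsilon)\cD+\epsilon B)$ is klt for rational $0<\epsilon\ll1$. Finally, $-K_\cX$ is big over $T$.
\end{proof}

\subsection{Vector fields transversal to a fiber}

\begin{lemma}\label{torsion}
Let $A$ be a Noetherian $\qq$-algebra, $t\in A$, and $\xi$ a derivation of $A$ with $\xi(t)=1$. Let $M$ be a finite $A$-module with an additive map $\nabla\colon M\to M$ such that $\nabla(am)=\xi(a)m+a\nabla m$. Then $M$ has no $t$-torsion.
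\end{lemma}

\begin{proof}
Let $N\subset M$ be the submodule of elements killed by a power of $t$. If $t^km=0$, then $t^{k+1}\nabla m=\nabla(t^{k+1}m)-(k+1)t^km=0$. So $\nabla N\subset N$. Let $k$ be minimal with $t^kN=0$. If $k>0$, then $0=\nabla(t^km)=kt^{k-1}m$ for all $m\in N$, which contradicts minimality.
\end{proof}

\begin{lemma}\label{product}
Let $\cY$ be a normal variety with $K_\cY$ $\qq$-Cartier, $t$ a regular function, and $Y$ its zero scheme. Let $\xi$ be a derivation of $\oo_\cY$ with $\xi(t)=1$. Then $Y$ is normal, and it is klt if and only if $\cY$ is klt near $Y$. If $\xi$ is tangent to every component of an integral Weil divisor $\Phi$, then $\oo_\cY(\Phi)\otimes\oo_Y=\oo_Y(\Phi|_Y)$.
\end{lemma}

\begin{proof}
Near any point of $Y$, the holomorphic flow of $\xi$ identifies $\cY$ with the product of an open subset of $Y$ and a disc~\cite{Kau65}. Under this identification, the divisors tangent to $\xi$ are pulled back from $Y$. All the claims follow from this description.
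\end{proof}

\subsection{An example without a symplectic form}

\begin{example}\label{example}
Blow up seven distinct smooth points of a triangle in $\pp^2$, three on each of the first two sides and one on the third. Let $S$ be the resulting surface, and $C=C_1+C_2+C_3$ the strict transform of the triangle. Let $p,p'\in C_3$ be smooth points of $C$, and let $z$ be a coordinate on $\pp^1$.

Start with $S\times\pp^1$ and the boundary $C\times\pp^1+S\times\{0,\infty\}$. Blow up $C_3\times\{0\}$. Denote by $G'$ the exceptional divisor and by $G$ the strict transform of $C_3\times\pp^1$. Separate them by blowing up $G\cap G'$, and add both exceptional divisors to the boundary. Finally, blow up the fiber of $G\to C_3$ over $p$ and the fiber of $G'\to C_3$ over $p'$, and take the strict transform of the boundary. We obtain a pair $(X,D)$ with maximal boundary and $K_X+D\sim0$. The last two centers are disjoint, so these pairs form a log smooth family as $p'$ varies.

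The ring $\oo(X\setminus D)$ is spanned by the functions $hz^k$ with
\[
h\in\oo(S\setminus C),\qquad \ord_p(h)\geq0,\qquad \ord_{p'}(h)+k\geq0.
\]
Here $\ord_p$ is the valuation given by the exceptional curve of the blow-up of $p$.

Assume that $p\neq p'$. On the blow-up of $S$ at both points, the strict transform $C''$ of $C$ is a cycle of $(-2)$-curves. It is nef, has degree zero on its components, and has degree one on the exceptional curve over $p'$. For $h\neq0$ as above, the equality $C''\cdot\ddiv(h)=0$ forces $k\geq0$. Hence every member of $|mD|$ contains the strict transform of $S\times\{0\}$ with multiplicity at least $m$. So $X$ is not of Fano type.

Assume that $p=p'$. On the blow-up $S'$ of $p$, the strict transform $C'\sim-K_{S'}$ is nef and big, hence semiample. Thus there is $h\in\oo(S'\setminus C')$ with a pole along every log canonical place of $(S',C')$. There is also a non-zero $h'\in\oo(S'\setminus C')$ with $\ord_p(h')>0$. A log canonical place of $(X,D)$ is either one of $\pm\ord_z$, or restricts to a positive multiple of a log canonical place of $(S',C')$. So one of the functions $h,z,h'/z\in\oo(X\setminus D)$ has a pole along it. It follows that $(X,(1-\epsilon)D+\frac{\epsilon}{m}M)$ is klt for $m\gg0$, a general $M\in|mD|$, and $0<\epsilon\ll1$. Moreover, $D$ is big, because $\oo(X\setminus D)$ contains $\oo(S'\setminus C')[z]$. So $X$ is of Fano type.
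\end{example}

\section{Hamiltonian lifts}

In this section, we construct vector fields transversal to a fiber on the birational models of a log symplectic family.

\begin{notation}\label{setup}
Let $f\colon(\cX,\cD)\to T$ be a log smooth family over a curve. Assume that the fiber $(X,D)$ over $0\in T$ is log symplectic with maximal boundary. Replacing $T$ with an affine \'etale neighborhood of $0$, we arrange the following.
\begin{itemize}
\item There is $t\in\oo(T)$ vanishing only at $0$, with $dt$ nowhere zero.
\item The symplectic form extends to a nowhere degenerate section of $\Omega^2_{\cX/T}(\log\cD)$. It induces an isomorphism
\[
\pi\colon\Omega^1_{\cX/T}(\log\cD)\longrightarrow T_{\cX/T}(-\log\cD),
\]
and we may take $K_\cX=-\cD$.
\item There are divisors $\Gamma_1,\dots,\Gamma_\rho$ on $\cX$, not containing $X$ in their supports, whose restrictions generate $\Pic(X)$. This is possible because $H^2(X,\oo_X)=0$.
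\end{itemize}
Since $H^1(X,\oo_X)=0$, a line bundle that is trivial on $X$ is trivial over a neighborhood of $0$. Hence the $\Gamma_j$ generate $\Pic(\cX)/f^*\Pic(T)$. We use the same letters for $\cD$, the $\Gamma_j$, and their push-forwards under birational contractions. The symbol $\dlog$ denotes the logarithmic differential relative to $T$.
\end{notation}

\begin{lemma}\label{rational}
There are $c_1,\dots,c_\rho\in\oo(T)$, after shrinking $T$ around $0$, and a derivation $\xi_0$ of $\cc(\cX)$ with $\xi_0(t)=1$, satisfying the following. If $\gamma_1,\dots,\gamma_\rho$ are equations of $\Gamma_1,\dots,\Gamma_\rho$ on an open subset of $\cX$, then
\[
\xi_0+\sum_j c_j\,\pi(\dlog\gamma_j)
\]
is a regular section of $T_\cX(-\log\cD)$ on that subset.
\end{lemma}

\begin{proof}
The residue sequence gives an exact sequence
\[
H^1(X,\Omega^1_X)\longrightarrow H^1(X,\Omega_X^1(\log D))\longrightarrow\bigoplus_iH^1(D_i,\oo_{D_i}).
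\]
By~\eqref{vanishing}, the last term vanishes and the first is spanned by Chern classes of line bundles. By base change and Nakayama's lemma, we may therefore assume that the Chern classes of the $\Gamma_j$ generate the $\oo(T)$-module $H^1(\cX,\Omega^1_{\cX/T}(\log\cD))$.

Choose an affine cover $\{U_\alpha\}$ of $\cX$, with equations $\gamma_{j\alpha}$ for $\Gamma_j$ and sections $\xi_\alpha$ of $T_\cX(-\log\cD)$ such that $\xi_\alpha(t)=1$. The cocycle $\xi_\alpha-\xi_\beta$ represents the Kodaira--Spencer class in $H^1(\cX,T_{\cX/T}(-\log\cD))$. Since $\pi$ is an isomorphism, this class is the image of an $\oo(T)$-linear combination of the Chern classes of the $\Gamma_j$. After changing each $\xi_\alpha$ by a section of $T_{\cX/T}(-\log\cD)$, we thus have
\[
\xi_\alpha-\xi_\beta=\sum_jc_j\,\pi\bigl(\dlog(\gamma_{j\alpha}/\gamma_{j\beta})\bigr).
\]
So $\xi_0=\xi_\alpha-\sum_jc_j\pi(\dlog\gamma_{j\alpha})$ is independent of $\alpha$. It has the required property, since $\dlog$ of a unit is regular.
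\end{proof}

\begin{definition}\label{boundary}
Let $\cY$ be normal and projective over $T$, and let $\cX\drar\cY$ be a birational contraction over $T$. A contraction $g\colon\cY\to\cZ$ over $T$ is a \emph{boundary contraction} if, for every $j$,
\[
\Gamma_j\sim_\qq\Phi_j+g^*N_j,
\]
where $\Phi_j$ is a $\qq$-divisor supported on $\cD$ and $N_j$ is a $\qq$-Cartier divisor on $\cZ$.
\end{definition}

\begin{proposition}\label{key}
Let $g\colon\cY\to\cZ$ be a boundary contraction.
\begin{enumerate}
\item Every point of $\cZ$ has an affine neighborhood $V$ such that $g^{-1}(V)$ carries a regular vector field $\xi$ with $\xi(t)=1$, tangent to every component of $\cD$.
\item For every integral divisor $\Phi$ supported on $\cD$, the sheaf $R^1g_*\oo_\cY(\Phi)$ has no $t$-torsion.
\item If $g$ is birational, then no irreducible component of $\Exc(g)$ or of $g(\Exc(g))$ lies in the fiber over $0$.
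\end{enumerate}
\end{proposition}

\begin{proof}
For $V$ small enough, there are $r>0$ and rational functions $h_j$ such that $\ddiv(h_j)=r(\Gamma_j-\Phi_j)$ on $g^{-1}(V)$. Define a derivation of $\cc(\cY)=\cc(\cX)$ by
\[
\xi=\xi_0+\frac1r\sum_jc_j\,\pi(\dlog h_j).
\]
Then $\xi(t)=1$. Let $P$ be a prime divisor of $g^{-1}(V)$. As $\cX\drar\cY$ is a birational contraction, $P$ is also a divisor on $\cX$, with the same local ring. In that ring, $h_j/\gamma_j^r$ is a unit if $P\not\subset\cD$. If $P\subset\cD$, it is a unit times a power of an equation of $P$. In both cases, $\dlog(h_j/\gamma_j^r)$ is a section of $\Omega^1_{\cX/T}(\log\cD)$ at the generic point of $P$. By Lemma~\ref{rational}, the field $\xi$ is regular there, and it is tangent to $P$ if $P\subset\cD$. Since $\cY$ is normal, $\xi$ is regular on $g^{-1}(V)$. This proves (1).

The derivation $\xi$ preserves $\oo(V)=\oo(g^{-1}(V))$. It also preserves the subsheaf $\oo_\cY(\Phi)$ of $\cc(\cY)$, as can be checked in codimension one. So it acts on the finite $\oo(V)$-module $H^1(g^{-1}(V),\oo_\cY(\Phi))$ and satisfies the Leibniz rule. Now (2) follows from Lemma~\ref{torsion}.

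Since $\xi$ preserves $\oo(V)$, its Lie derivative acts on $\Omega^1_{\cY/\cZ}$ over $V$. By Lemma~\ref{torsion}, no component of the support of this sheaf lies in the fiber over $0$. If $g$ is birational, this support equals $\Exc(g)$ by Zariski's main theorem. This proves (3).
\end{proof}

If $\cY$ is $\qq$-factorial, then its identity map is a boundary contraction. Hence Lemma~\ref{product} applies locally on $\cY$, to every integral divisor supported on $\cD$.

\section{Minimal model programs in log symplectic families}

In this section, we prove Theorem~\ref{main} and Theorem~\ref{sections}. Proposition~\ref{open} extends an MMP from a fiber to the total space, and Proposition~\ref{closed} restricts one from the total space to a fiber.

\begin{proposition}\label{open}
In Notation~\ref{setup}, assume that $X$ is of Fano type. Then $\cX$ is of Fano type over a neighborhood of $0$.
\end{proposition}

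\begin{proof}
Run a $(-K_X)$-MMP $X=X_0\drar X_1\drar\cdots\drar X_k$. Since $-K_X$ is big, it ends with $-K_{X_k}$ nef and big. Shrinking $T$ finitely many times, we will construct birational contractions $\cX\drar\cX_i$ over $T$ such that:
\begin{enumerate}
\item[(a)] $\cX_i$ is normal, $\qq$-factorial and projective over $T$, with fiber $X_i$ over $0$;
\item[(b)] $\cX_i\drar\cX$ restricts to $X_i\drar X$, and is an open immersion near every codimension one point of $X_i$; and
\item[(c)] $H^0(\cX_i,-mK_{\cX_i})=H^0(\cX,-mK_\cX)$ for all $m\geq0$.
\end{enumerate}
We start with $\cX_0=\cX$. Assume that $\cX_i$ has been constructed and that $i<k$. Let $g_0\colon X_i\to Z$ be the next extremal contraction, and $R$ its ray, so that $K_{X_i}\cdot R>0$.

First, we extend $g_0$ to a boundary contraction. By (b), the restrictions of the $\Gamma_j$ generate the class group of $X_i$. So there is a divisor $H$ on $\cX_i$ whose restriction is the pull-back of an ample divisor on $Z$. By Lemma~\ref{semiample}, it defines a contraction $g\colon\cX_i\to\cZ$ with fiber $g_0$. This contraction is birational, and we may assume that $K_{\cX_i}$ is $g$-ample.

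Fix $j$, and choose $a_j\in\qq$ such that $M=\Gamma_j-a_jK_{\cX_i}$ has degree zero on $R$. For $m\gg0$, both $mH+M$ and $mH-M$ restrict to nef divisors on $X_i$. By Lemma~\ref{semiample}, we may assume that both are semiample over $T$. Their sum has degree zero on the curves contracted by $g$, so each of them does. Hence the morphism defined by $mH+M$ factors through $g$, and
\begin{equation}\label{rankone}
\Gamma_j\sim_\qq a_jK_{\cX_i}+g^*N_j
\end{equation}
for a $\qq$-Cartier divisor $N_j$. Since $K_{\cX_i}=-\cD$, the morphism $g$ is a boundary contraction. Moreover, every divisor on $\cX_i$ has an expression as in~\eqref{rankone}. By Proposition~\ref{key}(3), the set $g(\Exc(g))\cap Z$ has codimension at least two in $Z$.

Suppose that $g$ contracts a prime divisor $\cE$. Write $\cE\sim_\qq bK_{\cX_i}+g^*N$. The negativity lemma gives $b<0$. Pushing forward, we see that $K_\cZ$ is $\qq$-Cartier. Hence $\cZ$ is $\qq$-factorial, and
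\[
-K_{\cX_i}=-g^*K_\cZ+|b|^{-1}\cE.
\]
The fibers of $\cX_i\to T$ are irreducible, so $\cE$ dominates $T$. It meets $X_i$ in a divisor contracted by $g_0$. Thus $X_{i+1}=Z$, and $\cX_{i+1}=\cZ$ satisfies (a)--(c).

Suppose that $g$ is small. By Proposition~\ref{key}(3), so is $g_0$. Choose $r>0$ such that $rK_{\cX_i}$ is Cartier and the algebra $\bigoplus_{m\geq0}g_{0*}\oo_{X_i}(-mrK_{X_i})$ is generated in degree one. The $\Proj$ of this algebra is $X_{i+1}$. Set
\[
\cR_m=g_*\oo_{\cX_i}(-mrK_{\cX_i})=\oo_\cZ(-mrK_\cZ),\qquad \cR=\bigoplus_{m\geq0}\cR_m.
\]
By Proposition~\ref{key}(2), multiplication by $t$ is injective on $R^1g_*\oo_{\cX_i}(-mrK_{\cX_i})$. Therefore,
\[
\cR_m/t\cR_m\simeq g_{0*}\oo_{X_i}(-mrK_{X_i})\qquad\text{for all } m\geq0.
\]
By Nakayama's lemma, $\cR$ is generated in degree one at every point of $Z$. Every point of $\cZ\times_T\Spec\oo_{T,0}$ specializes to a point of $Z$, so the same holds on this scheme. As in~\cite[Lemma 6.2]{KM98}, $\Proj\cR$ is then a normal small modification of it with $\qq$-Cartier canonical divisor. This modification spreads out over a neighborhood of $0$, and we call the result $\cX_{i+1}\to\cZ$. Its fiber over $0$ is $\Proj(\cR/t\cR)=X_{i+1}$, and it is $\qq$-factorial by~\eqref{rankone}. This gives (a). The map $\cX_{i+1}\drar\cX_i$ is an isomorphism over $\cZ\setminus g(\Exc(g))$, and $X_{i+1}\to Z$ is small. This gives (b). Condition (c) holds because $\cX_i$ and $\cX_{i+1}$ are isomorphic in codimension one.

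This completes the construction. By Lemma~\ref{semiample}, we may assume that $-K_{\cX_k}$ is semiample and big over $T$. By Lemma~\ref{product}, we may assume that $\cX_k$ is klt. For $m$ sufficiently divisible, a general section of $-mK_{\cX_k}$ defines a klt pair $(\cX_k,B_k)$ with $m(K_{\cX_k}+B_k)\sim0$. By (c), the same section defines an effective divisor $B$ with $m(K_\cX+B)\sim0$. Both pairs are given by the same rational pluricanonical form, so they have the same log discrepancies. Hence $(\cX,B)$ is klt. Finally, $-K_\cX$ is big over $T$ by (c).
\end{proof}

\begin{proposition}\label{closed}
In Notation~\ref{setup}, assume that the generic fiber of $f$ is of Fano type. Then $X$ is of Fano type, and the restriction map
\[
H^0(\cX,\Phi)\longrightarrow H^0(X,\Phi|_X)
\]
is surjective for every integral divisor $\Phi$ supported on $\cD$.
\end{proposition}

\begin{proof}
By Lemma~\ref{overcurve}, the variety $\cX$ is of Fano type over $T$. Run a $\Phi$-MMP $\cX\drar\cX'$ over $T$. Let $\Phi'$ be the push-forward of $\Phi$, so that $H^0(\cX',\Phi')=H^0(\cX,\Phi)$. On each model of this program, the fiber over $0$ is connected, and it is normal by Lemma~\ref{product}. We denote the last of these fibers by $X'$.

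Consider a step $\cY\xrightarrow{g}\cZ\xleftarrow{g^+}\cY^+$, where $g^+$ is the identity if $g$ is divisorial. The transform of $\Phi$ has non-zero degree on the contracted ray. Hence each $\Gamma_j$ is $\qq$-linearly equivalent to a multiple of it plus a pull-back from $\cZ$. So $g$ and $g^+$ are boundary contractions. The sets $g(\Exc(g))\subset\cZ$ and $\Exc(g^+)\subset\cY^+$ have codimension at least two. By Proposition~\ref{key}(3), their intersections with the fibers over $0$ have codimension at least two in those fibers. By induction, $\cX'\drar\cX$ is an open immersion near every codimension one point of $X'$. Inside $\cc(X)=\cc(X')$, we obtain an inclusion
\begin{equation}\label{inclusion}
H^0(X,\Phi|_X)\subset H^0(X',\Phi'|_{X'}).
\end{equation}

If the program ends with a Mori fiber space, then $X'$ is covered by curves on which $\Phi'$ is negative, and both sides of~\eqref{inclusion} vanish. Otherwise, $\Phi'$ is nef over $T$, so $H^1(\cX',\Phi')=0$. Together with Lemma~\ref{product}, this shows that
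\begin{equation}\label{surjection}
H^0(\cX,\Phi)=H^0(\cX',\Phi')\longrightarrow H^0(X',\Phi'|_{X'})
\end{equation}
is surjective. This map factors through~\eqref{inclusion}, which proves the second claim.

Now take $\Phi=\cD=-K_\cX$. It is big over $T$, so the program ends with $-K_{\cX'}$ semiample over $T$. As $\cX'$ is klt, so is $X'$ by Lemma~\ref{product}. For $m$ sufficiently divisible, a general section of $-mK_{X'}$ defines a klt pair $(X',B')$ with $m(K_{X'}+B')\sim0$. The same program is an MMP for $m\cD$. By~\eqref{surjection}, the chosen section is also a section of $-mK_X$. So it defines an effective divisor $B$ with $m(K_X+B)\sim0$, and $(X,B)$ has the same log discrepancies as $(X',B')$. By semicontinuity, $-K_X$ is big. Therefore $X$ is of Fano type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Theorem~\ref{sections}]
Let $s,s'\in T$ be closed points, with $\cX_s$ of Fano type. Pull the family back to the normalization of an irreducible curve through $s$ and $s'$. Thus, we may assume that $T$ is a curve. Proposition~\ref{open}, applied to an \'etale neighborhood of $s$, shows that the geometric generic fiber is of Fano type. Hence Proposition~\ref{closed} applies to an \'etale neighborhood of any point of $T$. It shows that $\cX_{s'}$ is of Fano type. It also shows that $h^0(\cX_s,\Phi|_{\cX_s})$ and $h^0(\cX_{s'},\Phi|_{\cX_{s'}})$ are both equal to the rank of $f_*\oo_\cX(\Phi)$. Taking $\Phi=m\cD$ gives the statement on anti-plurigenera.
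\end{proof}

\section{Applications}\label{applications}

\begin{proof}[Proof of Corollary~\ref{generic}]
The fibers that are log symplectic with maximal boundary lie over a non-empty open subset $T^\circ\subset T$. By density, some fiber over $T^\circ$ is of Fano type. By Theorem~\ref{main}, all of them are. In particular, the very general fibers are of Fano type. By~\cite[Theorem 1.2(ii)]{CLZ}, this implies that $\cX$ is of Fano type over a non-empty open subset of $T$.
\end{proof}

We now define the varieties of Corollary~\ref{cluster}, following the description of cluster varieties by blow-ups in~\cite{GHK15b}. Let $N$ be a lattice with dual $M$, let $\omega\in\bigwedge^2M$ be non-degenerate, and let $n_1,\dots,n_r\in N$ be primitive vectors, not necessarily distinct. Let $m_i\in M$ be the primitive positive multiple of $\omega(n_i,\cdot)$. Choose a smooth projective fan such that:
\begin{itemize}
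\item each $n_i$ spans a ray, with toric divisor $D_i$;
\item no cone contains two distinct vectors among the $n_i$; and
\item no $m_i$ changes sign on a cone.
\end{itemize}
The character $z^{m_i}$ defines a toric morphism $D_i\to\pp^1$. For $a=(a_1,\dots,a_r)\in(\cc^*)^r$, blow up successively the fiber over $a_i$ in the strict transform of $D_i$, for $i=1,\dots,r$. Call the resulting variety $X_a$, and let $D_a$ be the strict transform of the toric boundary.

\begin{proof}[Proof of Corollary~\ref{cluster}]
The fibers of $D_i\to\pp^1$ over $\cc^*$ are smooth and transversal to the toric strata. Distinct divisors among the $D_i$ are disjoint, and each $D_i$ is isomorphic to its strict transforms. Hence the pairs $(X_a,D_a)$ form a log smooth family over all of $(\cc^*)^r$. The centers avoid the torus fixed points, so the boundary is maximal.

Regard $\omega$ as an invariant two-form on the torus. Its residue along $D_i$ is a multiple of $dz^{m_i}/z^{m_i}$, which restricts to zero on the $i$-th center. So $\omega$ has no pole along the exceptional divisors, and it is a section of $\Omega^2_{X_a}(\log D_a)$. Each blow-up is crepant for the pair, so the top power of $\omega$ generates $\oo_{X_a}(K_{X_a}+D_a)$. Thus every $(X_a,D_a)$ is log symplectic, and the statement follows from Theorem~\ref{main} and Theorem~\ref{sections}.
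\end{proof}

\end{document}
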